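\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pc}{\mathrm{Pc}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Special groups without $F_2\times F_2$ need not virtually embed
  in square-free right-angled groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We construct a compact special group that does not contain
  $F_2\times F_2$, although every right-angled Artin or Coxeter group
  in which it virtually embeds does.  The same construction gives
  hyperbolic quasiconvex subgroups of right-angled Coxeter groups that
  embed in no hyperbolic right-angled Coxeter group.
\end{abstract}

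\section{Results}
\label{results}

Let $\Gamma$ be a simplicial graph, finite unless we say otherwise.
The {\sl right-angled Artin group} $A(\Gamma)$ is generated by the
vertices of $\Gamma$, with a relation $st=ts$ for each edge.  Adding
the relations $s^2=1$ gives the {\sl right-angled Coxeter group}
$W(\Gamma)$.  A {\sl square} in $\Gamma$ is an induced 4-cycle.  The
group $W(\Gamma)$ is hyperbolic if and only if $\Gamma$ has no square
\cite{moussong}.  The group $A(\Gamma)$ contains $F_2\times F_2$, where
$F_2$ is free of rank two, if and only if $\Gamma$ has a square
\cite{kambites,kk}.

Following \cite{hw}, a cube complex is {\sl special} if it admits a
local isometry to the Salvetti complex of some $A(\Gamma)$, and a group
is {\sl compact special} if it is the fundamental group of a compact
special cube complex.  Such a group embeds in $A(\Gamma)$, which has
finite index in a right-angled Coxeter group \cite{dj}.  A subgroup of
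$W(\Gamma)$ is {\sl quasiconvex} if it acts cocompactly on a convex
subcomplex of the Davis complex.  A group {\sl virtually embeds} in
another if one of its finite index subgroups embeds.

The graphs produced by the theory of special cube complexes usually
have squares, even when the group being embedded contains no
corresponding direct product.  Douba, Fl\'echelles, Weisman and Zhu
\cite[\S1.2]{dfwz} raise the problem of whether, given a hyperbolic
quasiconvex subgroup of a right-angled Coxeter group, one can replace
the ambient group by a hyperbolic Coxeter group.  The counterpart for
Artin groups asks whether a compact special group without
$F_2\times F_2$ virtually embeds in some $A(\Gamma)$ without
$F_2\times F_2$.  We answer the Artin question in the negative.  For
the Coxeter question we give a negative answer when the target is
right-angled and only subgroups of bounded index are allowed.  We do
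not settle the Coxeter question for unrestricted finite index; see
Section~\ref{open}.

The examples are as follows.  Let $F$ be a free group of rank three,
and let $T$ be its 6-valent Cayley tree, with vertex set $F$ and metric
$d$.  Fix $k\geq1$, and let $\Lambda$ be the infinite graph with
vertices $x_{p,i}$ and $t_i$, for $p\in F$ and $1\leq i\leq k$.
Distinct vertices $x_{p,i}$ and $x_{q,j}$ are adjacent when
$d(p,q)\leq6$, the $t_i$ are pairwise adjacent, and there are no other
edges.  The group $F$ acts on $\Lambda$ by $f\cdot x_{p,i}=x_{fp,i}$
and $f\cdot t_i=t_i$.  Choose a finite index normal subgroup $N$ of $F$
with no nontrivial element of length at most 6, and put
\[
  G_A=A(\Lambda)\rtimes N,\qquad\qquad G_W=W(\Lambda)\rtimes N.
\]
These are graph-wreath products in the sense of \cite{km}.

\begin{theorem}\label{artin}
  The group $G_A$ is compact special and does not contain
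  $F_2\times F_2$.  Every right-angled Artin or Coxeter group in which
  $G_A$ virtually embeds contains $F_2\times F_2$.
\end{theorem}

\begin{theorem}\label{coxeter}
  The group $G_W$ is hyperbolic and is a quasiconvex subgroup of a
  right-angled Coxeter group.  No subgroup of $G_W$ of index less than
  $2^k$ embeds in a hyperbolic right-angled Coxeter group.
\end{theorem}

The embeddings excluded by these theorems are arbitrary injective
homomorphisms; no convexity is assumed.  In particular, neither a
finite cover nor a different cubulation can remove the squares from the
hyperplane pattern of $G_A$.

\begin{corollary}
  Let $X$ be a compact special cube complex whose fundamental group is
  commensurable with $G_A$.  Then the crossing graph of the hyperplanes
  of $X$ has a square.
\end{corollary}

\begin{proof}
  If $\Gamma$ is the crossing graph, then $\pi_1X$ embeds in
  $A(\Gamma)$ by \cite[Thm.\ 4.2]{hw}.  So $G_A$ virtually embeds in
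  $A(\Gamma)$, which therefore contains $F_2\times F_2$.
\end{proof}

\begin{remark}
  The closest earlier result that we know is due to Minasyan
  \cite{minasyan}, who found subgroups of right-angled Artin groups
  that have cohomological dimension two but embed only in right-angled
  Artin groups of large dimension.  Patterns of commuting elements are
  used to obstruct embeddings between right-angled Artin groups in
  \cite{kambites,kk}; for the square-free case see also \cite{agh}.
  Square-free graphs also arise in connection with the local lifting
  property for group $C^*$-algebras, which fails for $F_2\times F_2$
  \cite{ioana,roydor} and has been asked about for square-free
  right-angled Artin groups \cite{ffw}.  By Theorem~\ref{artin}, a
  result about those groups cannot be transferred to all compact
  special groups without $F_2\times F_2$ just by passing to subgroups
  and finite extensions.
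\end{remark}

\section{Proofs}

We treat the two theorems together.  In the {\sl Artin case}
$H(\Gamma)$ means $A(\Gamma)$ and $G=G_A$; in the {\sl Coxeter case}
$H(\Gamma)$ means $W(\Gamma)$ and $G=G_W$.  Write $H=H(\Lambda)$, and
let $V_p=\gen{x_{p,1},\ldots,x_{p,k}}$ and $V_*=\gen{t_1,\ldots,t_k}$.
These subgroups are isomorphic to $\Z^k$ in the Artin case and to
$(\Z/2)^k$ in the Coxeter case.

We use the normal form theorem for $H(\Gamma)$ \cite{green}.  Any word
can be turned into a word of minimal length by swapping consecutive
commuting letters and cancelling consecutive inverse letters, and two
words of minimal length for the same element differ by swaps alone.

The graph $\Delta$ in our first lemma comes from the method of Hsu and
Leary \cite{hl}, who pass to a cyclic cover of an HNN-extension so as
to replace its stable letter by letters that centralize.  We use the
cover of a rose given by $N$.  The convexity argument is that of
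\cite{hw}.

\begin{lemma}\label{embed}
  There is a finite graph $\Delta$ and an embedding of $G$ in
  $H(\Delta)$ such that $G$ preserves, and has finitely many orbits on,
  a convex set of vertices of the Cayley graph of $H(\Delta)$.
\end{lemma}

\begin{proof}
  For a vertex $v$ of $T$, let $\Lambda_v$ consist of the $t_i$ and the
  $x_{p,i}$ with $d(p,v)\leq3$.  For an edge $e$ of $T$ with ends $v$
  and $v'$, let $\Lambda_e=\Lambda_v\cap\Lambda_{v'}$.  For each vertex
  $y$ of $\Lambda$, the $v$ with $y\in\Lambda_v$ span a subtree of $T$.
  Any two adjacent vertices of $\Lambda$ lie in a common $\Lambda_v$.

  The vertices of $\Delta$ are the $N$-orbits $[y]$ of vertices of
  $\Lambda$ and the $N$-orbits $[e]$ of edges of $T$.  Join $[y]$ to
  $[y']$ if they have representatives adjacent in $\Lambda$, and join
  $[y]$ to $[e]$ if they have representatives with $y\in\Lambda_e$.
  Nontrivial elements of $N$ move every vertex of $T$ by more than 6.
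  Hence $\Delta$ has no loops, and for each $v$ the elements of
  $\Lambda_v$ and the edges at $v$ have distinct images in $\Delta$.
  Moreover, for $y,y'\in\Lambda_v$ and $e$ at $v$, the vertex $[y]$ is
  adjacent to $[y']$ only if $y$ is adjacent to $y'$, and to $[e]$ only
  if $y\in\Lambda_e$.

  Label each edge $e$ of $T$, crossed in its positive direction, by the
  generator $[e]$ of $H(\Delta)$, and let $w_v$ be the label of the
  geodesic from $1$ to $v$.  For $y\in\Lambda_v$ put
  $\phi(y)=w_v[y]w_v^{-1}$.  This is independent of $v$, because $[y]$
  commutes with $[e]$ whenever $y\in\Lambda_e$.  Since adjacent
  vertices lie in a common $\Lambda_v$, we obtain a homomorphism
  $\phi:H\rightarrow H(\Delta)$.

  Let $\Omega$ be the Cayley graph of $H\rtimes F$ with respect to
  $\Lambda_1$ and the basis of $F$.  For $h\in H$ and $v\in F$, the
  vertex $hv$ is joined to $hyv$ for each $y\in\Lambda_v$, and to $hv'$
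  for each neighbour $v'$ of $v$.  Label the former edge by $[y]$, and
  the latter as in $T$.  The map $\Phi(hv)=\phi(h)w_v$ sends $\Omega$
  to the Cayley graph of $H(\Delta)$, preserving labels.  The finite
  index subgroup $G$ of $H\rtimes F$ also preserves labels, so
  $\Phi(gg')=\Phi(g)\Phi(g')$ for all $g\in G$ and
  $g'\in H\rtimes F$.

  By the second paragraph, distinct edges leaving a vertex of $\Omega$
  have distinct labels, and two such edges whose labels are adjacent in
  $\Delta$ span a 4-cycle with equal labels on opposite sides.  Thus
  any swap or cancellation in the label of a path in $\Omega$ is
  realized by another path with the same ends.  By the normal form
  theorem, $\Phi$ is injective and its image contains every geodesic
  between two of its vertices.
\end{proof}

\begin{lemma}\label{noproducts}
  The group $G_A$ is compact special and does not contain
  $F_2\times F_2$.  The group $G_W$ is hyperbolic.
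\end{lemma}

\begin{proof}
  The $x_{p,i}$ span the intersection graph of a family of balls of
  radius 3 in a tree, which is chordal.  So $\Lambda$ has no square.
  Considering finite induced subgraphs, we see that $A(\Lambda)$ does
  not contain $F_2\times F_2$ and that $W(\Lambda)$ does not contain
  $\Z^2$.

  Let $\pi:G\rightarrow N$ be the projection.  If $\pi(g)\neq1$ and $g$
  commutes with $h\in H$, then $h$ is conjugate in $H$ into $V_*$.
  Indeed, the finite set of generators occurring in a cyclically
  reduced conjugate of $h$ depends only on the conjugacy class of $h$.
  It is therefore preserved by $\pi(g)$, and so contains no $x_{p,i}$.

  In the Artin case, Lemma~\ref{embed} gives a free cocompact action of
  $G$ on a convex subcomplex of the universal cover of a Salvetti
  complex, so $G$ is compact special.  Suppose that $L\times L'\leq G$
  with $L\cong L'\cong F_2$.  The factors do not both lie in $H$, so we
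  may assume $\pi(L)\neq1$.  By the previous paragraph, the retraction
  $H\rightarrow V_*$ is injective on $L'\cap H$.  This abelian normal
  subgroup of $L'$ must be trivial, so $\pi$ is injective on $L'$.
  Exchanging the factors, $\pi$ is also injective on $L$.  But a free
  group has no pair of commuting nonabelian subgroups.

  In the Coxeter case, a subgroup $\Z^2$ of $G$ would contain an
  element of infinite order in $H$ and an element outside $H$.  This is
  impossible, as $V_*$ is finite.  By Lemma~\ref{embed}, the
  intersection of $G$ with the commutator subgroup of $W(\Delta)$ is a
  compact special subgroup of finite index.  A compact special group
  with no subgroup $\Z^2$ is hyperbolic \cite{genevois}.
\end{proof}

To study embeddings of $G$, we need some standard facts about a
right-angled Coxeter group $W=W(\Gamma)$; see \cite{davis},
\cite[\S5.3]{ab} and \cite[\S3]{am}.  For a set $S$ of generators, let
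$W_S=\gen{S}$, and let $S^\perp$ be the set of generators outside $S$
that commute with all of $S$.  The conjugates of $W_S$ are {\sl
  parabolic subgroups}, and the cosets $gW_S$ are {\sl residues} of
{\sl rank} $|S|$.
\begin{enumerate}
\item\label{walls} The Cayley graph of $W$ is the 1-skeleton of a
  CAT(0) cube complex.  We identify its hyperplanes, or {\sl walls},
  with the reflections of $W$.  Two distinct walls cross if and only if
  they commute.  Otherwise they are {\sl disjoint}, and generate an
  infinite dihedral group $D_\infty$.  Distinct conjugate walls are
  disjoint.  Finitely many convex sets that meet pairwise have a common
  vertex.  An edge with exactly one end in a convex set is dual to a
  wall that does not cross that set.
\item\label{residues} A residue $gW_S$ is convex.  Its stabilizer is
  $gW_Sg^{-1}$, and the walls crossing it are the reflections in this
  subgroup.  A nonempty intersection of residues is a residue, whose
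  stabilizer is the intersection of their stabilizers.  The nearest
  point projection of one residue to another is a residue, crossed by
  exactly those walls that cross both.
\item\label{parabolics} Each $z\in W$ lies in a smallest parabolic
  subgroup $\Pc(z)$.  If $W_S$ and $W_{S'}$ are conjugate then $S=S'$.
  The normalizer of $W_S$ is $W_S\times W_{S^\perp}$, and each
  reflection in it lies in one of the two factors.  A parabolic
  subgroup contained in $W_S$ is conjugate in $W_S$ to some $W_{S'}$.
\item\label{krammer} If $W$ is irreducible with at least three
  generators, then $W$ contains $F_2$, and each $z$ with $\Pc(z)=W$ has
  virtually cyclic centralizer \cite[Cor.\ 6.3.10]{krammer}.
\end{enumerate}

We add two observations about half-spaces.  First, three reflections
whose walls bound pairwise disjoint half-spaces generate
$\Z/2*\Z/2*\Z/2$, by ping-pong, and this group contains $F_2$.  Second,
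suppose that two disjoint walls do not cross a convex set $C$ and lie
at the same distance from it.  Then their half-spaces not containing
$C$ cannot be nested, and so are disjoint.

For $z\in W$, let $Q(z)$ be the normalizer of $\Pc(z)$, and let $D(z)$
be the set of $g\in W$ for which $g^{-1}\Pc(z)g$ has the form $W_S$.
By fact~\ref{parabolics}, $D(z)$ is a residue with stabilizer $Q(z)$,
and each reflection in $Q(z)$ either lies in $\Pc(z)$ or commutes with
$z$.  Clearly $D(gzg^{-1})=gD(z)$.  Furthermore,
\begin{equation}\label{eq:commute}
  \Pc(z')\leq Q(z)\quad\text{and}\quad D(z)\cap D(z')\neq\emptyset
  \qquad\text{whenever $zz'=z'z$.}
\end{equation}
The first assertion holds because $z'$ lies in the parabolic subgroup
$Q(z)$.  For the second, conjugate so that $1\in D(z)$, and hence
$D(z)=Q(z)$.  By fact~\ref{parabolics}, some element of $Q(z)$ lies in
$D(z')$.

For the rest of this section we suppose, aiming for a contradiction,
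that a finite index subgroup $G'$ of $G$ is a subgroup of
$W=W(\Gamma)$.  In the Artin case we assume that $W$ does not contain
$F_2\times F_2$.  In the Coxeter case we assume that $W$ is hyperbolic
and that $G'$ has index less than $2^k$ in $G$.  Call a subgroup of $W$
{\sl large} if it contains $F_2$ (Artin case) or $D_\infty$ (Coxeter
case).  Both groups have trivial centre, so in either case a large
subgroup of $W$ commutes neither with a large subgroup nor with a copy
of $F_2$.

Let $N'=N\cap G'$.  Since $G'$ meets $V_*$ and each $V_p$ nontrivially,
we can choose nontrivial elements $y_*\in V_*\cap G'$ and
$y_p\in V_p\cap G'$, with $ny_pn^{-1}=y_{np}$ for all $n\in N'$.  Let
$z_p$ and $z_*$ be the squares of these elements in the Artin case, and
the elements themselves in the Coxeter case.  Then $z_p$ commutes with
$z_q$ if $d(p,q)\leq6$, while $\gen{z_p,z_q}$ is large if $d(p,q)>6$.
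Also $\gen{z_p,z_*}$ is large, and $z_*$ commutes with $N'$.

\begin{lemma}\label{elements}
  Let $z$ be $z_*$ or one of the $z_p$.  The centralizer of $z$ has
  finite index in $Q(z)$, and $\gen{u,z}$ is large for every reflection
  $u\notin Q(z)$.
\end{lemma}

\begin{proof}
  In the Artin case, write $z=y^2$, where $y$ is $y_*$ or $y_p$.  The
  centralizer of $y$ contains $F_2$: for $y_*$ it contains $N'$, and
  for $y_p$ it contains $y_q$ and $y_{q'}$, where $p$ is the midpoint
  of a geodesic of length 12 from $q$ to $q'$.  Conjugate so that
  $\Pc(y)=W_S$, and split $W_S$ into irreducible factors.  Applying
  fact~\ref{krammer} to those factors other than $\Z/2$ and $D_\infty$,
  we see that the centralizer of $y$ is the product of $W_{S^\perp}$
  and a virtually abelian group.  So $W_{S^\perp}$ contains $F_2$, and
  therefore $W_S$ does not.  Hence each irreducible factor of $W_S$ is
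  $\Z/2$ or $D_\infty$, and $y$ projects to a nontrivial translation in
  each factor $D_\infty$.  It follows that, for every $m\geq1$, the
  group $\Pc(z^m)$ is the product of the factors $D_\infty$.  As this
  product is virtually generated by commuting translations, the first
  assertion follows.

  Now let $u\notin Q(z)$ be a reflection.  It commutes with no $z^m$
  for $m\geq1$, since it does not normalize $\Pc(z^m)=\Pc(z)$.  Thus
  $u$, $zuz^{-1}$ and $z^2uz^{-2}$ are distinct, and hence pairwise
  disjoint.  They do not cross $D(z)$, and they lie at the same
  distance from it because $zD(z)=D(z)$.  By our two observations, the
  group that they generate contains $F_2$.

  In the Coxeter case $\Pc(z)$ is finite, hence abelian, and so $Q(z)$
  is the centralizer of $z$.  If $u\notin Q(z)$, then $u$ and $zuz$ are
  distinct conjugate reflections, and generate $D_\infty$.
\end{proof}

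Let $B_p$ be the set of vertices of $T$ within distance 2 of $p$, and
define
\[
  E_p=\gen{z_q: q\in B_p},\qquad\qquad D_p=\bigcap_{q\in B_p}D(z_q).
\]
If $d(p,q)\leq2$, then $B_p\cup B_q$ has diameter at most 6.  So $E_p$
commutes with $E_q$, and $D_p\cap D_q\neq\emptyset$ by
\eqref{eq:commute} and fact~\ref{walls}.  If $d(p,q)>2$, then
$B_p\cup B_q$ has diameter greater than 6, and $\gen{E_p,E_q}$ is
large.

Let $P_p$ be the projection of the residue $D_p$ to $D(z_*)$.  Then
$P_p\cap P_q\neq\emptyset$ when $d(p,q)\leq2$, and $nP_p=P_{np}$ for
$n\in N'$.  Let $\sigma(p)$ be the set of walls crossing $P_p$.  By
fact~\ref{residues}, these are the reflections that lie in $Q(z_*)$ and
in $Q(z_q)$ for all $q\in B_p$.  Finally, let $\beta(p)$ be the set of
reflections in $Q(z_p)\cap Q(z_*)$ that are dual to an edge with
exactly one end in $P_p$.  Note that $\beta(p)$ and $\sigma(p)$ have no
element in common.

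\begin{lemma}\label{constraints}
  Let $p$, $q$ and $q'$ be vertices of $T$ with $q,q'\in B_p$.
  \begin{enumerate}
  \item[(a)] If $u\in\sigma(q)\setminus\sigma(p)$ and
    $v\in\sigma(p)\setminus\sigma(q)$, then the walls $u$ and $v$ are
    disjoint.
  \item[(b)] If $d(q,q')>2$, then
    $\sigma(q)\cap\sigma(q')\subseteq\sigma(p)$.
  \item[(c)] A wall in $\beta(p)$ is disjoint from at most one other
    wall in $\beta(p)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We claim that if $u\in\sigma(q)\setminus\sigma(p)$, then
  $\gen{u,E_p}$ is large and $u$ centralizes $E_q$.  Since
  $u\in Q(z_*)$, there is $r\in B_p$ with $u\notin Q(z_r)$, and
  Lemma~\ref{elements} gives the first part.  For $s\in B_q$ we have
  $\Pc(z_s)\leq Q(z_r)$ by \eqref{eq:commute}.  Thus $u$ lies in
  $Q(z_s)$ but not in $\Pc(z_s)$, and so commutes with $z_s$.

  If the walls in (a) crossed, the claim would make $\gen{u,E_p}$ and
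  $\gen{v,E_q}$ commuting large subgroups.  If some $u\notin\sigma(p)$
  lay in $\sigma(q)\cap\sigma(q')$ in (b), the same would be true of
  $\gen{u,E_p}$ and $\gen{E_q,E_{q'}}$.

  For (c), suppose that $u,v,v'\in\beta(p)$ are distinct and that $u$
  is disjoint from both $v$ and $v'$.  Let $U$, $V$ and $V'$ be their
  half-spaces not containing $P_p$.  By our second observation, $U$
  misses $V$ and $V'$, so $vU\subseteq V$ and $v'U\subseteq V'$.  The
  half-space $vU$ also misses $V'$.  Indeed, if $v$ and $v'$ are
  disjoint then $V\cap V'=\emptyset$, and if they cross then $v$
  preserves $V'$.  So $U$, $vU$ and $v'U$ are pairwise disjoint, and
  $Q(z_p)\cap Q(z_*)$ contains a copy of $F_2$.  By
  Lemma~\ref{elements}, a finite index subgroup of this copy commutes
  with the large group $\gen{z_p,z_*}$, which is impossible.
\end{proof}

Call a vertex $p$ of $T$ {\sl minimal} if $P_p$ has the least rank
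among all the $P_q$.  Call a neighbour $a$ of a minimal vertex $p$ {\sl
  bad} if $P_a\neq P_p$ and $a$ has a neighbour $b\neq p$ with
$P_b\neq P_p$.

\begin{lemma}\label{bad}
  A minimal vertex has at most three bad neighbours.
\end{lemma}

\begin{proof}
  Let $p$ be minimal, and suppose that $q\in B_p$ and $P_q\neq P_p$.
  By minimality, $P_q$ is not contained in $P_p$.  Since $P_q$ is
  connected and meets $P_p$, it has an edge with exactly one end in
  $P_p$.  The wall dual to this edge lies in $\sigma(q)$, and it lies
  in $\beta(p)$ because $p\in B_q$.

  Now list the bad neighbours of $p$ as $a_i$, with corresponding
  vertices $b_i$, and choose walls $u_i\in\beta(p)\cap\sigma(a_i)$ and
  $v_i\in\beta(p)\cap\sigma(b_i)$.  For $i\neq j$ we have
  $d(b_i,a_j)=3$ and $d(b_i,b_j)=4$, so Lemma~\ref{constraints}(b)
  gives
  \begin{equation}\label{eq:private}
    \beta(p)\cap\sigma(b_i)\cap\bigl(\sigma(a_j)\cup\sigma(b_j)\bigr)
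    =\emptyset.
  \end{equation}

  Say that $i$ is of the first kind if one of $u_i$ and $v_i$, call it
  $w_i$, lies in $\sigma(a_i)\cap\sigma(b_i)$.  By \eqref{eq:private},
  $w_i\notin\sigma(a_j)$ for $j\neq i$.  If $i\neq j$ are both of the
  first kind, then Lemma~\ref{constraints}(a) for $a_i$ and $a_j$ shows
  that $w_i$ and $w_j$ are disjoint.  By Lemma~\ref{constraints}(c), at
  most two indices are of the first kind.

  For any other index $i$ we have $u_i\notin\sigma(b_i)$ and
  $v_i\notin\sigma(a_i)$, so $u_i$ and $v_i$ are disjoint by
  Lemma~\ref{constraints}(a).  Suppose that $i\neq j$ are two such
  indices.  By \eqref{eq:private}, $v_i$ differs from both $u_j$ and
  $v_j$.  Hence, by Lemma~\ref{constraints}(c), $u_i$ is disjoint from
  neither $u_j$ nor $v_j$.  If $u_i$ were in $\sigma(a_j)$, then since
  $u_i\notin\sigma(b_j)$ by \eqref{eq:private},
  Lemma~\ref{constraints}(a) for $a_j$ and $b_j$ would make $u_i$
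  disjoint from $v_j$.  So $u_i\notin\sigma(a_j)$, and by symmetry
  $u_j\notin\sigma(a_i)$.  But then Lemma~\ref{constraints}(a) for
  $a_i$ and $a_j$ makes $u_i$ disjoint from $u_j$, a contradiction.
  Thus at most one index is not of the first kind.
\end{proof}

\begin{proof}[Proof of Theorems \ref{artin} and \ref{coxeter}]
  The first sentence of each theorem follows from Lemmas~\ref{embed}
  and~\ref{noproducts}.  A right-angled Artin group without
  $F_2\times F_2$ has finite index in a right-angled Coxeter group
  \cite{dj}, which again does not contain $F_2\times F_2$.  So it
  remains only to contradict our supposition that $G'\leq W$.

  Choose a minimal vertex $p_0$, and let $P=P_{p_0}$.  We construct a
  geodesic ray from $p_0$ through vertices $p_1,p_2,\ldots$ with
  $P_{p_j}=P$.  Suppose that the ray has been built as far as $p_j$,
  which is then minimal.  At least five neighbours of $p_j$ extend the
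  ray, and by Lemma~\ref{bad} one of them, $a$, is not bad.  If
  $P_a=P$, put $p_{j+1}=a$.  Otherwise let $p_{j+1}$ be any neighbour
  of $a$ other than $p_j$; since $a$ is not bad, $P_{p_{j+1}}=P$.

  As $N'$ has finite index in $F$, two of the $p_j$ have the form $p$
  and $np$ with $1\neq n\in N'$.  Then $nP=P_{np}=P$.  The stabilizer
  of $P$ is generated by $\sigma(p)$, and so $n\in Q(z_p)$.  By
  Lemma~\ref{elements}, $n^m$ commutes with $z_p$ for some $m\geq1$.
  However, $n^mz_pn^{-m}$ is a nontrivial element of $V_{n^mp}$, and
  this group meets $V_p$ trivially because $n^mp\neq p$.  This
  contradiction completes the proof.
\end{proof}

\section{An open question}
\label{open}

Does every hyperbolic compact special group virtually embed in a
hyperbolic right-angled Coxeter group?  Theorem~\ref{artin} shows that
the corresponding statement about $F_2\times F_2$ is false.
Theorem~\ref{coxeter} does not decide the question, because its proof
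relies on the involutions $z_p$ and $z_*$.  These disappear in a
torsion-free subgroup, and we do not know whether $G_W$ virtually
embeds in a hyperbolic right-angled Coxeter group.

Our argument also uses the fact that crossing walls commute, so it
leaves open whether $G_W$ embeds in a hyperbolic Coxeter group that is
not right-angled.

\end{document}
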